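\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\NP}{\textsf{NP}}

\title{Short Proofs for Weakly Leveled Planarity with Bounded Span}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a weakly leveled planar drawing, vertices have integer $y$-coordinates and edges are horizontal or strictly $y$-monotone. The span is the largest difference in $y$-coordinate between adjacent vertices. Bekos et al.\ proved that the worst-case span of $n$-vertex cycle-trees is $\Theta(\log n)$, and is exactly $4$ for $3$-connected cycle-trees. They also proved that testing for span at most $s$ is \NP-complete for every fixed $s\ge1$. We give short proofs of these theorems. Both upper bounds rest on one induction over an ordered tree, with a single invariant and explicit coordinates. The induction also shows that span $4$ suffices whenever every internal vertex has degree at least three. The lower bounds and the hardness result rest on two applications of the non-planarity of $K_{3,3}$.
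\end{abstract}

\section{Introduction}

Placing the vertices of a graph on horizontal lines, called levels, is a classical way to draw it, and such a drawing is easier to read when no edge passes many levels. Heath and Rosenberg~\cite{HR} showed that it is \NP-complete to recognize the graphs that can be drawn without crossings so that every edge joins consecutive levels. If horizontal edges are allowed as well, then all outerplanar graphs~\cite{FLW} and all Halin graphs other than $K_4$~\cite{DG} can be drawn in this way.

Bekos et al.~\cite{B} studied what happens when an edge may join levels at distance up to $s$, the \emph{span} of the drawing. They proved that recognition remains hard for every fixed $s$. They also determined the worst-case span of \emph{cycle-trees}, the plane graphs whose internal vertices induce a tree. Later work deals with the span of directed graphs~\cite{A} and with the related edge-length ratio of $2$-trees~\cite{SET}. We know of no proofs of the two results of Bekos et al.\ other than the original ones.

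\paragraph{Our contributions.} We reprove both results in full.
\begin{itemize}
\item In Section~\ref{se:hard}, we prove \NP-completeness for every fixed $s\geq1$ (Theorem~\ref{th:np}). The proof in~\cite{B} has one reduction for $s=1$ and another, with recursively nested gadgets, for $s>1$. We use one gadget, a bundle of complete ternary trees, for all $s$.
\item In Section~\ref{se:bounds}, we prove that $3$-connected cycle-trees have span at most $4$ and that all cycle-trees have span $O(\log n)$ (Theorems~\ref{th:four} and~\ref{th:log}), with matching lower bounds (Theorems~\ref{th:fourlow} and~\ref{th:loglow}). In~\cite{B}, the first bound comes from an induction on the SPQ-tree of a triangulation that maintains up to six types of drawing per node. The second requires extracting a $3$-connected cycle-tree from an augmented graph and reinserting two kinds of components, one of them through Biedl's drawings of outerplanar graphs. We instead cut the graph open at its external vertices. This leaves an ordered tree, which one rule draws regardless of connectivity. Only subtrees that reach at most one external vertex need a second step.
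\end{itemize}

\paragraph{Remarks.} Several ingredients come from~\cite{B}: the problem we reduce from, the idea that one of many parallel subgraphs must lie between its two attachments, the alternation of external vertices one and three levels below an internal vertex, and the lower-bound graphs (in which we replace binary by ternary trees). The alternation is also close to the span-$2$ drawings of outerplanar graphs in~\cite{DPW}. Lemma~\ref{le:ternary} is known for straight-line drawings~\cite{FLW}, and adding a vertex above or below a drawing to obtain a $K_{3,3}$ is a standard device. The tree layout in Theorem~\ref{th:log} is the classical one of~\cite{CDP,S}, which~\cite{B} also uses. Apart from elementary facts on planarity, the only result we use without proof is the theorem of Heath and Rosenberg. The kernelizations in~\cite{B} and its bounds for other graph classes are separate results and are not treated here.

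\section{Preliminaries}\label{se:pre}

All graphs are simple. A \emph{weakly leveled planar drawing} is a crossing-free drawing in which each vertex $v$ has an integer $y$-coordinate $y(v)$, its \emph{level}, and each edge is a horizontal segment or a strictly $y$-monotone curve. It is \emph{leveled} if no edge is horizontal. The \emph{span} of an edge $(u,v)$ is $|y(u)-y(v)|$, and the span of the drawing is the maximum over its edges. Deleting empty levels increases no span, so it does not matter whether they are counted. The \emph{height} of a drawing is the difference between its highest and lowest level. A vertex or subgraph lies \emph{between} $u$ and $v$ if all its levels are strictly between $y(u)$ and $y(v)$. The problem \textsc{$s$-Span (Weakly) Leveled Planarity} asks whether a graph has a (weakly) leveled planar drawing of span at most $s$.

A vertex of a plane graph is \emph{external} if it is incident to the outer face, and \emph{internal} otherwise. A \emph{cycle-tree} is a connected plane graph whose internal vertices induce a tree. As in~\cite{B}, a drawing need not respect the given embedding.

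We need three lemmas. Let $B_d$ be the complete ternary tree of depth $d$, where $B_0$ is a single vertex.

\begin{lemma}\label{le:ternary}
Every weakly leveled planar drawing of $B_d$ has height at least $d$.
\end{lemma}
\begin{proof}
Let $d\ge1$. Suppose that all three subtrees of the root meet both the highest and the lowest level. Add one vertex above the drawing and one below it, and join each to all three subtrees without crossings. With the root, this gives a $K_{3,3}$ minor in a planar graph. So some subtree has smaller height than the whole drawing, and induction applies.
\end{proof}

\begin{lemma}\label{le:between}
Consider a weakly leveled planar drawing of span at most $s$, two vertices $u,v$, and disjoint connected subgraphs $X_1,\dots,X_N$ that avoid $u$ and $v$. Suppose that each $X_i$ contains a neighbor of $u$ and a neighbor of $v$, and that all its vertices are within graph distance $D$ of $u$. If $N\ge4sD+3$, then some $X_i$ lies between $u$ and $v$.
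\end{lemma}
\begin{proof}
Suppose not, and reflect so that $y(u)\le y(v)$. Let $\lambda_i$ be the highest level of $X_i$ if that level is at least $y(v)$. Otherwise let $\lambda_i$ be the lowest level of $X_i$; then $\lambda_i\le y(u)$ and $\lambda_i<y(v)$. Since $|\lambda_i-y(u)|\le sD$, three of the subgraphs have the same value $\lambda$. Keep only these three, the vertices $u,v$, and the edges joining $u,v$ to them.

If $\lambda\ge y(v)$, all three reach level $\lambda$ and nothing lies above it. A new vertex above this level can be joined to all three without crossings. With $u$ and $v$, this gives a $K_{3,3}$ minor. If $\lambda<y(v)$, all three reach level $\lambda$ and nothing lies below it, which is symmetric.
\end{proof}

The last lemma inserts one drawing alongside an edge of another.

\begin{lemma}\label{le:insert}
Let $\Gamma$ and $\Gamma'$ be weakly leveled planar drawings of two graphs that share only the vertices $u$ and $v$, which have the same levels in both. Suppose that $(u,v)$ is a non-horizontal edge of $\Gamma$ and that all other vertices of $\Gamma'$ lie between $u$ and $v$. Then $\Gamma$ extends to a weakly leveled planar drawing of the union in which every vertex keeps its level.
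\end{lemma}
\begin{proof}
Write the edge as $x=f(y)$. Let $\delta(y)$ be the distance from $(f(y),y)$ to the union of the vertices and the other edges of $\Gamma$. Fix an increasing homeomorphism $\varphi\colon\mathbb R\to(0,1)$. The map $(x,y)\mapsto(f(y)+\delta(y)\varphi(x),\,y)$ preserves levels, sends $u$ and $v$ to their positions in $\Gamma$, and embeds the rest of $\Gamma'$ in the complement of $\Gamma$.
\end{proof}

\section{NP-completeness}\label{se:hard}

Heath and Rosenberg~\cite{HR} proved that it is \NP-complete to decide whether a graph $H$ has a leveled planar drawing in which every edge has span $1$. We reduce from this problem.

\begin{theorem}\label{th:np}
For each fixed $s\ge1$, both \textsc{$s$-Span Weakly Leveled Planarity} and \textsc{$s$-Span Leveled Planarity} are \NP-complete.
\end{theorem}
\begin{proof}
A certificate lists, for each nonempty level, the left-to-right order of the vertices on it and the edges passing through it. One checks the spans, that horizontal edges (if allowed) join consecutive entries, and that no two edges swap order between consecutive levels. So both problems are in \NP.

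Let $B=B_{2s-2}$, and let $r$ be its leftmost vertex at depth $s-1$. Construct $G$ from $H$ by replacing each edge $(u,v)$ with $12s^2$ copies of $B$ and joining the vertex $r$ of each copy to $u$ and $v$. This takes linear time and preserves planarity and connectivity.

Suppose that $H$ has a drawing with all spans equal to $1$. Multiply its levels by $2s$. Draw $B$ by depth on the levels $2s-1,\dots,1$, with its leftmost path on the $y$-axis and everything else to the right. Then $r=(0,s)$, and segments from $r$ to $(-1,0)$ and $(-1,2s)$ cross nothing. By Lemma~\ref{le:insert}, we can insert a vertical translate of this drawing $12s^2$ times alongside each edge of $H$. Deleting the edges of $H$ leaves a leveled planar drawing of $G$ of span at most $s$.

Conversely, take a weakly leveled planar drawing of $G$ of span at most $s$, and an edge $(u,v)$ of $H$. The copies of $B$ for this edge are within distance $D=3s-2$ of $u$, and $12s^2\ge4sD+3$. By Lemma~\ref{le:between}, one of them lies between $u$ and $v$. By Lemma~\ref{le:ternary}, its height is at least $2s-2$, so $|y(u)-y(v)|\ge2s$. Its path $(u,r,v)$ has only two edges. Hence equality holds and the path is strictly $y$-monotone. These paths, one for each edge, form a drawing of $H$ with all spans equal to $2s$. In each component of $H$, shift one vertex to level $0$ and divide all levels by $2s$. Placing the components side by side gives the required drawing of $H$.
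\end{proof}

\section{Upper and Lower Bounds}\label{se:bounds}

Throughout this section, $G$ is a cycle-tree, $T$ is the tree induced by its internal vertices, and $W$ is its set of external vertices. Since $T$ is enclosed by a cycle, $|W|\ge3$. We begin by encoding $G$ as a tree.

\paragraph{Labeled trees.} A \emph{labeled tree} is an ordered rooted tree in which some leaves, the \emph{terminals}, carry integer labels that never decrease from left to right. Its other vertices are called \emph{nodes}. A node is \emph{wide} if at least two different labels occur in its subtree, and \emph{thin} otherwise.

\begin{lemma}\label{le:tree}
The set $W$ can be numbered $1,\dots,|W|$ so that there is a labeled tree $S$, whose set of labels is $W$, with the following properties.
\begin{enumerate}
\item[(i)] $T$ is a subgraph of $S$ consisting of nodes. A vertex $v$ of $T$ has a child labeled $c$ if and only if $(v,c)$ is an edge of $G$.
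\item[(ii)] For each edge $(a,b)$ of $G$ with $a,b\in W$ and $a<b$, some node outside $T$ has first child labeled $a$ and last child labeled $b$.
\item[(iii)] Every node outside $T$ is wide.
\end{enumerate}
\end{lemma}
\begin{proof}
Following the outer face, draw a simple closed curve that passes through every vertex of $W$ and has the rest of $G$ inside. It bounds a disk. Put a new vertex $\rho$ on the curve, and number $W$ along the curve starting from $\rho$. Subdivide once every edge with both endpoints in $W$. The vertices outside $W$ now induce a forest $F$, and every edge has an endpoint in $F$.

The edges cut the disk into regions. As long as some region touches two components of $F$, join them by an edge through that region. When this stops, every region touches exactly one component, and two regions that share an edge touch the same one, since every edge has an endpoint in $F$. Any region can be reached from any other by crossing edges, so $F$ has become a tree.

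Next, detach the edges at each $c\in W$, so that each ends at its own point of the curve close to $c$. Make these points terminals labeled $c$. We obtain a tree drawn in the disk, which we root at $\rho$. The root and the terminals lie on the boundary, so the left-to-right order of the terminals is their order along the curve. Thus we have a labeled tree satisfying~(i).

Finally, let $z$ be the vertex that subdivides an edge $(a,b)$ with $a<b$. It has a child labeled $a$ and a child labeled $b$. Replace these two children and all children between them by one new child of $z$, which adopts them in the same order. Doing this for every $z$ gives~(ii). The nodes outside $T$ are $\rho$, the subdivision vertices, and their new children, all of which are wide.
\end{proof}

\paragraph{The skeleton.} Fix such a tree $S$, with root $\rho$. The \emph{ends} of a wide node $v$ are the smallest and the largest label in its subtree. The \emph{breakpoints} of $v$ are obtained by taking the smallest and the largest label, if any, in the subtree of each child of $v$, terminals included. Thus the ends of $v$ are its two extreme breakpoints. Since labels never decrease, we have:
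\begin{quote}
(P) The ends of a wide child of $v$ are consecutive breakpoints of $v$, and different wide children have different pairs of ends.
\end{quote}
The \emph{skeleton} $G^*$ is the graph on $W$ and the wide nodes that joins every wide node to its breakpoints and to its wide children. Every label is a breakpoint of the lowest wide ancestor of a terminal carrying it. We write $G^*_v$ for the part of $G^*$ formed by the wide nodes in the subtree of $v$ and their breakpoints, so that $G^*=G^*_\rho$.

\subsection{3-connected Cycle-Trees}

Both upper bounds come from the following lemma.

\begin{lemma}\label{le:skeleton}
The skeleton has a straight-line weakly leveled planar drawing of span at most $4$ in which every wide node lies between its two ends, these ends are at most four levels apart, and no node is on the level of one of its breakpoints.
\end{lemma}
\begin{proof}
Call a placement of a wide node $v$ and its ends $a,b$ \emph{good} if, with $a$ the higher end,
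\[
y(v)=y(a)-1,\qquad y(a)-y(b)\in\{2,4\},
\]
and $v$ is vertically above an interior point of the segment $ab$. For a point $v$ above a non-vertical line $pq$, let $R(p,v,q)$ be the union of the triangle $pvq$ and the vertical half-strip below the segment $pq$.

We show by induction that every good placement of $a,v,b$ extends to a drawing of $G^*_v$ as in the lemma that lies in the interior of $R(a,v,b)$, except for the path $(a,v,b)$. The lemma follows by placing $\rho$ at $(0,0)$ and its ends at $(-1,1)$ and $(1,-3)$. Figure~\ref{fi:step} shows the inductive step.

\emph{Placing the breakpoints.} After a translation and a horizontal scaling or reflection, we have $v=(0,0)$, $a=(-1,1)$, $x(b)>0$, and $y(b)\in\{-1,-3\}$. Let $a=c_0,c_1,\dots,c_k=b$ be the breakpoints of $v$, in increasing or decreasing order. For $0<i<k$, set $x(c_i)=-4^{-i}$, and choose the levels so that $y(c_1),\dots,y(c_k)$ alternate between $-1$ and $-3$. Every edge $(v,c_i)$ then has span $1$ or $3$. Moreover,
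\begin{equation}\label{eq:order}
\text{for $j<i$, the point $c_i$ is strictly to the right of $c_j$ and strictly below the line $vc_j$.}
\end{equation}
Indeed, the slope of $vc_j$ is $-1$ for $j=0$, and is $4^j$ or $3\cdot4^j$ for $0<j<k$. These slopes increase, which settles $i<k$ because then $x(c_i)<0$. The point $c_k=b$ is below the line $va$ because the placement is good. It is below the other lines because they have positive slope and $x(b)>0>y(b)$.

Let $\gamma_i$ be the segment $vc_i$ followed by the downward vertical ray from $c_i$. For $j<i$, the open wedge described in~\eqref{eq:order} contains $\gamma_i\setminus\{v\}$ and misses $\gamma_j$. So $\gamma_0,\dots,\gamma_k$ meet only in $v$. By~\eqref{eq:order}, their rays appear from left to right, and $v$ is above each line $c_{i-1}c_i$. Hence these curves cut $R(a,v,b)$ into the $k$ regions $R(c_{i-1},v,c_i)$.

\emph{Placing the children.} By (P), each wide child $w$ of $v$ has ends $c_{i-1},c_i$ for an index $i$ of its own. These ends are two or four levels apart. Take the point of the segment $c_{i-1}c_i$ one level below its higher endpoint, move it horizontally by a small amount into the interior of the triangle $c_{i-1}vc_i$, and put $w$ there. This placement is good. The edge $(v,w)$ has span $0$ if $i=1$ and span $2$ otherwise.

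The labels in the subtree of $w$ range from one of its ends to the other, so $G^*_w$ shares only $w,c_{i-1},c_i$ with everything else we draw. Draw it by induction in $R(c_{i-1},w,c_i)$. This region meets the segment $vw$ only in $w$. Apart from $v,c_{i-1},c_i$, the segment and the drawing of $G^*_w$ lie in the interior of $R(c_{i-1},v,c_i)$. Hence no crossing arises.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=1.3cm,y=.7cm,
 extv/.style={circle,draw,fill=white,inner sep=1.6pt},
 intv/.style={circle,fill,inner sep=1.8pt}]
\fill[black!12] (-4,-4)--(-4,1)--(-3.15,0)--(-3,-1)--(-1.4,-2)--(-1,-3)--(-.1,-2)--(2,-1)--(2,-4)--cycle;
\foreach \h in {1,0,-1,-2,-3} {\draw[dotted] (-4.6,\h)--(2.6,\h) node[right] {$\h$};}
\draw[dashed] (-4,1)--(-4,-4) (-3,-1)--(-3,-4) (-1,-3)--(-1,-4) (2,-1)--(2,-4);
\draw (0,0)--(-4,1) (0,0)--(-3,-1) (0,0)--(-1,-3) (0,0)--(2,-1);
\draw (-4,1)--(-3.15,0)--(-3,-1)--(-1.4,-2)--(-1,-3)--(-.1,-2)--(2,-1);
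\draw[very thick] (0,0)--(-3.15,0) (0,0)--(-1.4,-2) (0,0)--(-.1,-2);
\node[intv,label=above:$v$] at (0,0) {};
\node[intv] at (-3.15,0) {};
\node[intv] at (-1.4,-2) {};
\node[intv] at (-.1,-2) {};
\node[extv,label=above:{$a=c_0$}] at (-4,1) {};
\node[extv,label=below left:$c_1$] at (-3,-1) {};
\node[extv,label=below left:$c_2$] at (-1,-3) {};
\node[extv,label=above:{$b=c_3$}] at (2,-1) {};
\end{tikzpicture}
\caption{The step in Lemma~\ref{le:skeleton}. Breakpoints are white and nodes are black. The subtrees of the three children are drawn in the shaded regions. Horizontal distances are not to scale.}
\label{fi:step}
\end{figure}

\begin{theorem}\label{th:four}
If all internal vertices of a cycle-tree $G$ have degree at least three, in particular if $G$ is $3$-connected, then $G$ has a weakly leveled planar drawing of span at most $4$.
\end{theorem}
\begin{proof}
Suppose that $S$ has a thin node, and take a deepest one. It belongs to $T$ by~(iii), and none of its children is a node. By~(i), its only possible neighbors in $G$ are its parent and one external vertex, a contradiction.

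So all nodes are wide, and by~(i) the skeleton contains every edge of $G$ with an endpoint in $T$. Draw the skeleton by Lemma~\ref{le:skeleton}. For an edge $(a,b)$ with $a,b\in W$, the node $z$ given by~(ii) has ends $a$ and $b$. The path $(a,z,b)$ is therefore strictly $y$-monotone and has span at most $4$. Use it to represent $(a,b)$, and erase whatever is not part of $G$.
\end{proof}

The constant $4$ cannot be lowered.

\begin{theorem}\label{th:fourlow}
For each $n\ge43$, some $3$-connected cycle-tree on $n$ vertices has no weakly leveled planar drawing of span at most $3$.
\end{theorem}
\begin{proof}
Embed $K_4$ with outer triangle $v_1v_2v_3$ and inner vertex $v_0$. In each face $v_0v_iv_j$, draw a path starting at $v_0$ with at least $13$ new vertices, all joined to $v_i$ and $v_j$. Choose the lengths so that there are $n$ vertices in total. This cycle-tree is a triangulation, hence $3$-connected.

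Any two of $v_1,v_2,v_3$ have at least $15$ common neighbors. In a drawing of span at most $3$, Lemma~\ref{le:between} with $s=3$ and $D=1$ puts one of these neighbors between them. So the levels of $v_1,v_2,v_3$ differ pairwise by at least $2$. The edge from the highest to the lowest then has span at least $4$, a contradiction.
\end{proof}

\subsection{General Cycle-Trees}

For an arbitrary cycle-tree, only the thin nodes remain to be drawn.

\begin{theorem}\label{th:log}
Each cycle-tree $G$ on $n$ vertices has a weakly leveled planar drawing of span at most $4\lfloor\log_2n\rfloor+8$.
\end{theorem}
\begin{proof}
Draw the skeleton by Lemma~\ref{le:skeleton} and multiply all levels by $K=\lfloor\log_2n\rfloor+2$. The thin nodes induce disjoint rooted trees, which are contained in $T$ by~(iii). Let $X$ be one of them, and let $p$ be the parent of its root; this node is wide. Let $c$ be the only label below the root of $X$, or any breakpoint of $p$ if there is no such label. In both cases $(p,c)$ is a non-horizontal edge of the skeleton, so its span is now at least $K$. Let $X^+$ be $X$ together with an edge from $p$ to the root and edges from $c$ to all vertices of $X$. By~(i), $X^+$ contains every edge of $G$ that meets $X$.

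We draw $X^+$ with $X$ between $p$ and $c$. By symmetry, assume $y(p)>y(c)$. Reorder the children in $X$ so that a child with a largest subtree always comes last, and use preorder ranks as $x$-coordinates. Put the root one level below $p$, each last child on the level of its parent, and every other child one level below its parent. Each step down at least halves the size of the subtree. So $X$ uses at most $K-1$ levels, all above $c$.

Draw the edges of $X$ straight. The subtrees of the children of a vertex occupy disjoint $x$-ranges to its right, and the edge to a child passes above the subtrees of all earlier children. By induction, there are no crossings, and the downward ray from each vertex meets nothing else. Follow these rays to $y(c)+\frac12$ and continue straight to $c$. Put $p$ directly above the root.

Insert each $X^+$ alongside its edge $(p,c)$ by Lemma~\ref{le:insert}. Then represent the edges within $W$ by paths $(a,z,b)$, as in Theorem~\ref{th:four}, and erase whatever is not part of $G$. All spans are at most $4K$.
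\end{proof}

\begin{theorem}\label{th:loglog-placeholder}\label{th:loglow}
For each $n\ge6$, there is a cycle-tree on $n$ vertices all of whose weakly leveled planar drawings have span greater than $\log_3(n-3)$.
\end{theorem}
\begin{proof}
Let $d=\lfloor\log_3(n-3)\rfloor-1$. Take the plane $K_4$ from Theorem~\ref{th:fourlow}. Put a copy of $B_d$ in each of the faces $v_0v_1v_2$ and $v_0v_2v_3$, and join its root to the three vertices of that face. This cycle-tree has $3^{d+1}+3\le n$ vertices. Attach internal leaves to $v_0$ until it has $n$.

In every planar drawing, the two copies lie in the faces of $K_4$ bounded by these two triangles, and at least one of those faces is bounded. So some copy lies strictly inside a triangle, and hence between the highest and the lowest vertex of that triangle. By Lemma~\ref{le:ternary}, the edge joining these two vertices has span at least $d+2>\log_3(n-3)$.
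\end{proof}

\section{Conclusions and Open Problems}

The labeled tree shows where the gap between constant and logarithmic span comes from. Chords of the outer boundary and the outerplanar parts behind them cost nothing. The logarithm is caused entirely by subtrees that reach at most one external vertex. Our arguments leave two questions.
\begin{itemize}
\item The worst-case span of cycle-trees lies between roughly $\log_3n$ and $4\log_2n$. What is the right leading constant?
\item Can the span of a given cycle-tree be computed in polynomial time?
\end{itemize}

\begin{thebibliography}{9}

\bibitem{A}
P.~Angelini, S.~Cornelsen, G.~Da~Lozzo, F.~Frati, P.~Kindermann, I.~Rutter, and J.~Zink.
Upward-planar drawings with bounded span.
In \emph{WG 2026}, LIPIcs 376, article 6, 2026. arXiv:2605.00603.

\bibitem{B}
M.~A. Bekos, G.~Da~Lozzo, F.~Frati, S.~Gupta, P.~Kindermann, G.~Liotta, I.~Rutter, and I.~G. Tollis.
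Weakly leveled planarity with bounded span.
In \emph{GD 2024}, LIPIcs 320, 19:1--19:19, 2024. Full version: arXiv:2409.01889.

\bibitem{CDP}
P.~Crescenzi, G.~Di~Battista, and A.~Piperno.
A note on optimal area algorithms for upward drawings of binary trees.
\emph{Comput. Geom.}, 2:187--200, 1992.

\bibitem{DG}
E.~Di~Giacomo, W.~Didimo, G.~Liotta, H.~Meijer, F.~Montecchiani, and S.~Wismath.
New bounds on the local and global edge-length ratio of planar graphs.
arXiv:2311.14634, 2023.

\bibitem{DPW}
V.~Dujmovi\'c, A.~P\'or, and D.~R. Wood.
Track layouts of graphs.
\emph{Discrete Math. Theor. Comput. Sci.}, 6(2):497--522, 2004.

\bibitem{FLW}
S.~Felsner, G.~Liotta, and S.~K. Wismath.
Straight-line drawings on restricted integer grids in two and three dimensions.
\emph{J. Graph Algorithms Appl.}, 7(4):363--398, 2003.

\bibitem{HR}
L.~S. Heath and A.~L. Rosenberg.
Laying out graphs using queues.
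\emph{SIAM J. Comput.}, 21(5):927--958, 1992.

\bibitem{SET}
Z.~Sabaei, F.~Emami, and Y.~Tousinejad.
Logarithmic edge-length ratios for planar drawings of 2-trees.
arXiv:2610.28030, 2026.

\bibitem{S}
Y.~Shiloach.
\emph{Linear and Planar Arrangements of Graphs}.
PhD thesis, Weizmann Institute of Science, 1976.

\end{thebibliography}
\end{document}
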